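# A short proof of the Eyring–Kramers law for adaptive Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delande proved a low-temperature resolvent estimate for adaptive Langevin dynamics and an Eyring–Kramers formula for its spectral gap. We derive both from one coercivity inequality. The inequality shows that the slow thermostat modes live in the wells, away from the saddle. As a result, Kramers' classical error function is an accurate enough test function, and no WKB construction is needed. The same test function also gives a relative error $O(h)$ in place of $O(\sqrt h)$, uniformly down to exponentially weak thermostat coupling.

## 1. Results

Let $V\in C^\infty(\mathbb R^d)$ be a Morse function that is bounded below, has bounded Hessian $V''$, and satisfies $|\nabla V|\ge c>0$ outside a compact set. These are the hypotheses of [D1]. They imply that $V$ has finitely many critical points and, by following the gradient flow, that it grows at least linearly. Let $n_0$ be the number of local minima.

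For $h,\gamma,\nu>0$, the Fokker–Planck operator of adaptive Langevin dynamics is
$$
P=h\,(v\cdot\nabla_x-\nabla V\cdot\nabla_v)+\nu h\Big((|v|^2-dh)\partial_y-y\,v\cdot\nabla_v-\frac d2\,y\Big)+\gamma\Big(-h^2\Delta_v+\frac{|v|^2}4-\frac{dh}2\Big).
$$
It acts in $L^2(\mathbb R^d_x\times\mathbb R^d_v\times\mathbb R_y)$, with domain $D(P)=\{u\in L^2:Pu\in L^2\}$. Put
$$
g=h\min\Big(\nu^2h\gamma,\ \frac1\gamma,\ \frac{\gamma}{\nu^2h},\ \frac{\nu^2h}{\gamma}\Big).
$$
Fix any $c_f>0$ such that the local minima $m$ have pairwise disjoint bounded open neighbourhoods $\Omega_m$ with $V>V(m)+2c_f$ on $\partial\Omega_m$. Small balls provide such a constant.

**Theorem 1.** *There are $c_0,h_0>0$ and, for each $h\le h_0$, a subspace $G_h$ of dimension $n_0$, such that the following holds for all $\gamma,\nu>0$.*

*(i) If $u\in D(P)\cap G_h^\perp$ and $\operatorname{Re}z\le c_0g$, then $\|(P-z)u\|\ge c_0g\|u\|$.*

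*(ii) Suppose $g\ge e^{-c_f/h}$. Then the spectrum of $P$ in $\{\operatorname{Re}z\le c_0g\}$ consists of exactly $n_0$ eigenvalues, counted with algebraic multiplicity, all of modulus less than $e^{-c_f/h}$. Moreover,*
$$
\|(P-z)^{-1}\|\le\frac2{\min(|z|,c_0g)}\qquad\text{if }\operatorname{Re}z\le c_0g\text{ and }|z|\ge e^{-c_f/h}.
$$

**Theorem 2.** *Suppose that $V$ has exactly two local minima $\underline m,\widehat m$, with $V(\underline m)<V(\widehat m)$, and exactly one critical point $s$ of index one. Let $-\eta$ be the negative eigenvalue of $V''(s)$. Fix $\gamma,\nu>0$ and set*
$$
\mu=\frac{\sqrt{\gamma^2+4\eta}-\gamma}2,\qquad
\Lambda=\frac{\mu}{2\pi}\Big(\frac{\det V''(\widehat m)}{|\det V''(s)|}\Big)^{1/2}e^{-(V(s)-V(\widehat m))/h}.
$$
*For small $h$, the spectrum of $P$ in $\{\operatorname{Re}z\le c_0g\}$ is $\{0,h\lambda\}$, where $\lambda=\Lambda\,(1+O(\sqrt h))$.*

These statements contain Theorems 1 and 2 of [D1]. In place of our hypothesis in (ii), that paper makes the stronger assumption $g\ge e^{-\tilde c/2h}$ with $\tilde c<c_f$. Then $c_0'g\ge e^{-c_f/h}$ for each fixed $c_0'\in(0,c_0)$ and small $h$. So (ii) gives its bound $2/(c_0'g)$ for $|z|>c_0'g$. The threshold on $h$ necessarily depends on $c_0'$, since $P$ can have nonzero small eigenvalues.

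### Previous work

At fixed temperature, Leimkuhler, Sachs and Stoltz [LSS] proved hypocoercivity for this model. They used the modified inner product of Hérau [Hé] and Dolbeault, Mouhot and Schmeiser [DMS]. Brigati, Lörler and Wang [BLW] obtained sharper rates by a space-time method.

Theorems 1 and 2 are due to Delande [D1], whose proof is the only one I know. It combines the method of [DMS] with the WKB quasimodes of Bony, Le Peutrec and Michel [BLM]. The sequel [D2] applies the same scheme to a broader class of degenerate operators.

The difficulty is that the gap above the small eigenvalues is only $g\asymp h^2$, rather than $h$. To compensate, [D1] solves an eikonal equation through degree three and a transport equation through degree one. It then glues the solution with phase-space cutoffs and applies a spectral projection.

### What is new

1. **A coercivity inequality with two scales** (Proposition 7). It confines the loss of a factor $h$ to an explicit subspace that is concentrated in the wells. We use the corrector of [DMS] with the large shift $\max(1,\gamma^2,\nu^2h)$. Shifted correctors appear in [LSS, D1, FLL]; the shift in [D1] is the small number $\min(1,\nu^2h)$. The large shift keeps the two scales apart and gives all four regimes of $g$ at once.
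2. **Theorem 1 by a Neumann series.** With our choice of $G_h$, the operator is block diagonal up to an exponentially small bounded perturbation.
3. **Theorem 2 without WKB.** We pair the true eigenfunction with Kramers' error function [K]. Test functions of this kind are familiar for other models [LM, LRS]. Ours is given by one global formula and depends on neither $y$ nor $\nu$.

Theorems 1 and 2 are proved in Sections 2–6. Section 7, which they do not need, proves the following refinement.

**Theorem 3.** *Fix $\gamma,\nu_0>0$. There is $c_2>0$ such that Theorem 2 holds with $\lambda=\Lambda(1+O(h))$, uniformly for $e^{-c_2/h}\le\nu\le\nu_0$.*

For fixed $\nu$, it is remarked in [D1] that further WKB terms would give the error $O(h)$.

### Standard facts used

We use Laplace's method, elementary Morse theory, basic operator theory, and three classical results.

* **Hörmander's theorem** [Hö]. If smooth real vector fields $X_0,\dots,X_r$ and their iterated brackets span at every point, then distributional solutions of $(\sum_{j\ge1}X_j^2+X_0-1)u=0$ are smooth.
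* **Essential self-adjointness.** For smooth $U$, the operator $-\Delta+\nabla U\cdot\nabla$ on $C_c^\infty(\mathbb R^n)$ is essentially self-adjoint in $L^2(e^{-U}dx)$.
* **Harmonic approximation** ([HS], [CFKS, Ch. 11]; see also [M]). There is $c_W>0$ such that, for small $h$, the spectral subspace of the self-adjoint Witten Laplacian $-h^2\Delta+\frac14|\nabla V|^2-\frac h2\Delta V$ for $[0,c_Wh]$ has dimension $n_0$.

No result of [D1], [D2] or [BLM] is used.

## 2. Preliminaries

Let $H=V(x)+\frac12|v|^2+\frac12y^2$, and let $\mathbb E$ denote integration against the probability measure proportional to $e^{-H/h}\,dx\,dv\,dy$. From now on, norms and adjoints refer to this measure. Conjugation by $e^{-H/2h}$ makes $P$ unitarily equivalent to $hL$, where
$$
L=T+\gamma N,\qquad N=-h\Delta_v+v\cdot\nabla_v,
$$
$$
T=v\cdot\nabla_x-\nabla V\cdot\nabla_v+\nu\big((|v|^2-dh)\partial_y-y\,v\cdot\nabla_v\big).
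$$
The vector field $T$ is antisymmetric, because $TH=-\nu dh\,y=h\operatorname{div}T$. Let $\Pi$ be the average over $v$. Put
$$
\varepsilon=\nu\sqrt h,\qquad k=\max(1,\gamma,\varepsilon),\qquad r=\frac{\gamma\min(1,\varepsilon^2)}{k^2}.
$$
Checking the cases $\varepsilon\le1$ and $\varepsilon\ge1$ gives $g=hr$. In Sections 2–4, the constants $c,C>0$ and the threshold on $h$ do not depend on $\gamma$ or $\nu$.

### The domain

We use the usual cutoff argument, as in [HN].

**Lemma 4.** *On their maximal domains, $L$ and $L^*=-T+\gamma N$ are maximal accretive and adjoint to each other. For $u\in D(L)$,*
$$
\operatorname{Re}\langle Lu,u\rangle=\gamma h\|\nabla_vu\|^2\ge\gamma\|(1-\Pi)u\|^2, \tag{1}
$$
*and likewise for $L^*$.*

*Proof.* Let $L_\pm$ be the closure of $\pm T+\gamma N$ on $C_c^\infty$. Both operators satisfy (1), by integration by parts and the Gaussian Poincaré inequality.

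Let $u$ be orthogonal to the range of $L_\mp+1$. Then $(\pm T+\gamma N+1)u=0$ in distributions. Since
$$
[\partial_{v_i},T]=\partial_{x_i}+2\nu v_i\partial_y-\nu y\partial_{v_i},\qquad[\partial_{v_i},[\partial_{v_i},T]]=2\nu\partial_y,
$$
Hörmander's theorem shows that $u$ is smooth. Take $\chi=\theta(H/j)$, where $\theta\in C_c^\infty(\mathbb R;[0,1])$ equals $1$ near $0$. Testing the equation against $\chi^2u$ gives
$$
\|\chi u\|^2+\gamma h\|\nabla_v(\chi u)\|^2=\mathbb E\big[(\gamma h|\nabla_v\chi|^2\pm\chi T\chi)|u|^2\big].
$$
On the support of $\chi$ we have $|v|+|y|=O(\sqrt j)$, so $|\nabla_v\chi|+|T\chi|=O(j^{-1/2})$. Letting $j\to\infty$ gives $u=0$.

Thus $L_\pm$ are maximal accretive. The maximal realization $L_\mp^*$ is then an accretive extension of $L_\pm$, so it equals $L_\pm$. ∎

### Functions independent of $v$

For $1\le i\le d$, set
$$
D_i=\sqrt h\,\partial_{x_i},\qquad q_i=\frac{v_i}{\sqrt h},\qquad Y_i=\sqrt h\,\partial_{v_i},
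$$
and treat $y$ as one more position variable by setting
$$
D_0=\sqrt{2d}\,\nu h\,\partial_y,\qquad q_0=\frac{|v|^2-dh}{\sqrt{2d}\,h},\qquad Y_0=\frac{v\cdot\nabla_v}{\sqrt{2d}}.
$$
The functions $q_0,\dots,q_d$ are orthonormal and have mean zero. They satisfy $Nq_0=2q_0$ and $Nq_i=q_i$. Since $D_i+D_i^*=\partial_iV/\sqrt h$ and $D_0+D_0^*=\sqrt{2d}\,\nu y$,
$$
T=\sum_{j=0}^d\big(q_jD_j-(D_j+D_j^*)Y_j\big). \tag{2}
$$
On $\operatorname{Ran}\Pi$, define the self-adjoint operator
$$
B=\sum_{j=0}^dD_j^*D_j=B_x+2d\varepsilon^2(-h\partial_y^2+y\partial_y),\qquad B_x=-h\Delta_x+\nabla V\cdot\nabla_x.
$$

**Lemma 5.** *If $p\in D(B^{1/2})$, then $p\in D(L)\cap D(L^*)$ and*
$$
Lp=-L^*p=Tp,\qquad \Pi Tp=0,\qquad\|Tp\|=\|B^{1/2}p\|. \tag{3}
$$
*If $p\in D(B)$, then $Tp\in D(L^*)$ and, with $C_1$ depending only on $V$,*
$$
\Pi L^*Tp=Bp,\qquad\|L^*Tp\|^2\le C_1^2\,\langle(k^2+B)p,Bp\rangle. \tag{4}
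$$

*Proof.* Since $L$ and $L^*$ are closed, it suffices to take $p\in C_c^\infty(\mathbb R^{d+1})$. Then $p$ and $Tp=\sum_jq_jD_jp$ lie in the maximal domains, and (3) follows. For a second test function $p'$,
$$
\langle L^*Tp,p'\rangle=\langle Tp,Tp'\rangle=\langle Bp,p'\rangle,
$$
which is the identity in (4).

For the bound, write $L^*Tp=-T^2p+\gamma NTp$ and note that $\gamma\|NTp\|\le2k\|B^{1/2}p\|$. By (2),
$$
T^2p=\sum_{i,j=0}^d\big((q_iq_j-Y_iq_j)\,D_iD_jp-(Y_iq_j)\,D_i^*D_jp\big).
$$
The coefficients are fixed polynomials in $v/\sqrt h$, so their norms depend only on $d$.

The $D_j$ commute with each other. The matrix $\Gamma_{ij}=[D_i,D_j^*]$ is $2d\varepsilon^2\oplus V''$, so it is bounded by $Ck^2$. Commuting once gives Bochner's identities
$$
\sum_{i,j}\|D_iD_jp\|^2=\|Bp\|^2-\sum_{i,j}\langle\Gamma_{ij}D_jp,D_ip\rangle,
$$
$$
\|D_i^*D_jp\|^2=\|D_iD_jp\|^2+\langle\Gamma_{ii}D_jp,D_jp\rangle.
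$$
Hence $\|T^2p\|^2\le C(\|Bp\|^2+k^2\|B^{1/2}p\|^2)$. ∎

### The slow subspaces

The operator $hB_x$ is unitarily equivalent to the Witten Laplacian. So the spectral subspace $G$ of $B_x$ for $[0,c_W]$ has dimension $n_0$. It contains the constants and does not depend on $\gamma$ or $\nu$. We take $G_h=e^{-H/2h}G$.

Let $Q$ be the orthogonal projection onto $G$, and $Q_1$ the one onto $G\otimes L^2_y$. Thus $Q\le Q_1\le\Pi$. Both projections commute with $B$, and
$$
B\ge c_W\ \text{ on }\operatorname{Ran}(\Pi-Q_1),\qquad B\ge2d\varepsilon^2\ \text{ on }\operatorname{Ran}(Q_1-Q). \tag{5}
$$

**Lemma 6.** *For small $h$, $\|TQ\|\le e^{-c_f/h}$. If $F\subset\mathbb R^d$ is a fixed closed set containing no local minimum, then $\|\mathbf 1_F(x)Q_1\|=O(e^{-c/h})$ for some $c>0$.*

*Proof.* Choose $\chi_m\in C_c^\infty(\Omega_m)$ equal to $1$ near the compact set $\Omega_m\cap\{V\le V(m)+2c_f\}$. Then $V>V(m)+2c_f$ on $\operatorname{supp}\nabla\chi_m$. The supports are disjoint, so for small $h$,
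$$
\|B_x^{1/2}\chi\|=\sqrt h\,\|\nabla\chi\|\le e^{-c_f/h}\|\chi\|\qquad\text{for all }\chi\in\operatorname{span}(\chi_m).
$$
The min-max principle and (3) give the first claim.

We also get $\|(1-Q)\chi\|\le Ce^{-c_f/h}\|\chi\|$. By dimension, $Q$ therefore maps the span onto $G$, and every unit vector of $G$ is exponentially close to the span. Apply this with the $\Omega_m$ replaced by small balls disjoint from $F$, and with a correspondingly smaller $c_f$. It gives $\|\mathbf 1_Fw\|\le Ce^{-c/h}\|w\|$ for $w\in G$. Integrating in $y$ gives the second claim. ∎

## 3. Coercivity with two scales

**Proposition 7.** *There is $c_*>0$, depending only on $V$, with the following property. For small $h$ and all $\gamma,\nu>0$, there is a self-adjoint operator $M$ with $\frac12\le M\le\frac32$ and $MQ=Q$ such that, for all $u\in D(L)$,*
$$
\operatorname{Re}\langle Lu,Mu\rangle\ \ge\ c_*\frac{\gamma}{k^2}\Big(\|(1-Q_1)u\|^2+\min(1,\varepsilon^2)\,\|(1-Q)u\|^2\Big). \tag{6}
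$$

*Proof.* Define
$$
R=(k^2+B)^{-1/2}(\Pi-Q),\qquad S=TR,\qquad M=1+\delta\gamma\,(SR+RS^*),
$$
where $\delta=1/(4+C_1^2)$. By (3), $\|S\|\le1$ and $\Pi S=0$. Also $\|R\|\le1/k$ and $RQ=0$. Since $\gamma\le k$, the operator $M$ has the stated properties.

Put $\alpha=\|Su\|$, $\beta=\|(1-\Pi)u\|$ and $p=R^2u\in D(B)$. Then $SRu=Tp$ and
$$
\alpha^2=\langle u,Bp\rangle=\langle(k^2+B)p,Bp\rangle .
$$
By (4),
$$
\operatorname{Re}\langle Lu,SRu\rangle=\langle u,Bp\rangle+\operatorname{Re}\langle(1-\Pi)u,L^*Tp\rangle\ge\alpha^2-C_1\alpha\beta.
$$
By (3), $L^*R=-S$. Since $S^*=S^*(1-\Pi)$,
$$
\langle Lu,RS^*u\rangle=-\|S^*u\|^2\ge-\beta^2.
$$
Combine these with (1) and $C_1\alpha\beta\le\frac12\alpha^2+\frac12C_1^2\beta^2$ to get
$$
\operatorname{Re}\langle Lu,Mu\rangle\ge\gamma\beta^2+\delta\gamma(\alpha^2-C_1\alpha\beta-\beta^2)\ge\frac{\delta\gamma}2(\alpha^2+\beta^2). \tag{7}
$$
Finally, $t/(k^2+t)\ge\min(1,t)/(2k^2)$ for $t\ge0$. So (5) gives
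$$
k^2\alpha^2\ge c\big(\|(\Pi-Q_1)u\|^2+\min(1,\varepsilon^2)\|(Q_1-Q)u\|^2\big). \tag{8}
$$
The projections $1-\Pi$, $\Pi-Q_1$ and $Q_1-Q$ are mutually orthogonal, and $k\ge1$. Thus (7) and (8) imply (6). ∎

## 4. Proof of Theorem 1

Put $\omega=e^{-c_f/h}$ and $K=TQ-(TQ)^*$. The operator $TQ$ maps $G$ into $G^\perp$, so $K$ is skew-adjoint with $\|K\|=\|TQ\|\le\omega$. By (3), $LQ=TQ$, and $QL=-(TQ)^*$ on $D(L)$. Therefore
$$
L-K=0\oplus L'\quad\text{on }G\oplus G^\perp,\qquad L'=(1-Q)L\big|_{D(L)\cap G^\perp}.
$$
A bounded skew-adjoint perturbation preserves maximal accretivity, so $L'$ is maximal accretive.

Let $c_0=c_*/3$, $\operatorname{Re}z\le c_0r$ and $u\in D(L')$. Since $Mu\in G^\perp$, inequality (6) gives
$$
\tfrac32\|(L'-z)u\|\,\|u\|\ge\operatorname{Re}\langle Lu,Mu\rangle-\operatorname{Re}z\,\langle u,Mu\rangle\ge\tfrac32c_0r\|u\|^2.
$$
Thus $\|(L-z)u\|\ge\|(L'-z)u\|\ge c_0r\|u\|$. Multiplying by $h$ proves (i).

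This uniform lower bound also shows that the resolvent set of $L'$ is both open and closed in the half-plane $\{\operatorname{Re}z\le c_0r\}$. It contains $\{\operatorname{Re}z<0\}$, so it contains the whole half-plane. For $z\ne0$ in that half-plane,
$$
\|(L-K-z)^{-1}\|\le1/\min(|z|,c_0r).
$$

Now assume $g\ge\omega$. For $h\le c_0/2$ we have $c_0r\ge2\omega$. A Neumann series then gives
$$
\|(L-tK-z)^{-1}\|\le\frac2{\min(|z|,c_0r)}\qquad(0\le t\le1,\ \operatorname{Re}z\le c_0r,\ |z|\ge2\omega).
$$
The Riesz projection of $L-tK$ for the circle $|z|=2\omega$ is therefore continuous in $t$, and its rank is constant. At $t=1$ it equals $Q$, so at $t=0$ it has rank $n_0$. Multiplying by $h$ and taking $h\le\frac12$ proves (ii). ∎

## 5. Kramers' test function

Assume the hypotheses of Theorem 2. Constants may now depend on $\gamma$ and $\nu$. Normalize so that $s=0$, $V(0)=0$, and the $x_1$-axis is the negative eigendirection of $V''(0)$. Orthogonal changes of coordinates are applied to $x$ and $v$ together, which preserves the form of $L$.

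We first extend the coordinate $x_1$ to a function that separates the wells.

**Lemma 8.** *We have $V(\widehat m)<0$. Let $\kappa>\eta/2$. After possibly reversing the first axis, there is a real $\sigma\in C_c^\infty(\mathbb R^d)$ such that*
$$
\sigma=x_1\text{ near }0,\qquad\sigma(\widehat m)>0>\sigma(\underline m),\qquad V+\kappa\sigma^2>0\text{ on }\mathbb R^d\setminus\{0\}.
$$

*Proof.* As $t$ increases, components of $\{V<t\}$ are created at minima and can merge only at critical points of index one. For large $t$ there is one component. Hence $\{V<0\}$ has two components $W_+\ni\widehat m$ and $W_-\ni\underline m$, which merge at $0$.

Every other point of $\{V=0\}$ is regular or has index at least two. It therefore has a neighbourhood whose intersection with $\{V<0\}$ is nonempty and connected. Thus
$$
\overline W_+\cup\overline W_-=\{V\le0\},\qquad\overline W_+\cap\overline W_-=\{0\}.
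$$

Choose a small open ball $U$ about $0$ on which $V+\kappa x_1^2>0$ except at $0$. Orient the first axis so that $\pm x_1\ge0$ on $U\cap\overline W_\pm$. Take nonnegative smooth functions $\theta_0,\theta_+,\theta_-$ with sum $1$ near $\{V\le0\}$, compactly supported in $U$, $\mathbb R^d\setminus\overline W_-$ and $\mathbb R^d\setminus\overline W_+$ respectively. Fix $A>\sqrt{-\min V/\kappa}$ and set
$$
\sigma=\theta_0x_1+A(\theta_+-\theta_-).
$$
Then $\sigma=x_1$ near $0$. On $\overline W_\pm\setminus\{0\}$, the value $\pm\sigma$ is a convex combination of numbers exceeding $\sqrt{-V/\kappa}$. Where $V>0$ there is nothing to check. ∎

Recall that $\mu(\mu+\gamma)=\eta$. Define
$$
b=\sqrt{\mu/\gamma},\qquad a=(\gamma+\mu)b,\qquad\kappa=\frac{a^2}{1+2b^2}.
$$
Then $\mu a=\eta b$ and $a^2=\eta(1+b^2)$, so
$$
(1+2b^2)(2\kappa-\eta)=\eta. \tag{9}
$$
In particular $\kappa>\eta/2$, and Lemma 8 applies. With $\Phi$ the standard normal distribution function, put
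$$
\ell=a\sigma(x)+bv_1,\qquad\phi=\Phi(\ell/\sqrt h),\qquad\psi=\frac{\phi-\mathbb E\phi}{\sqrt{\operatorname{Var}\phi}}.
$$

**Lemma 9.** *The real unit vector $\psi$ is orthogonal to $1$, lies in $D(L^*)$, and satisfies*
$$
\langle\psi,L^*\psi\rangle=\Lambda(1+O(h)),\qquad\|(1-Q)\psi\|=O(\sqrt\Lambda), \tag{10}
$$
$$
\|L^*\psi\|=O(\sqrt{h\Lambda}),\qquad\|Q_1L^*\psi\|=O(e^{-c/h}\sqrt\Lambda). \tag{11}
$$
*These estimates are uniform for bounded $\nu$.*

*Proof.* Write $X=(x,v,y)$ and $Z=(2\pi h)^{-d-1/2}\int e^{-H/h}dX$.

*The saddle integral.* Completing the square gives
$$
H+\ell^2=V+\kappa\sigma^2+\frac{1+2b^2}2\Big(v_1+\frac{2ab\,\sigma}{1+2b^2}\Big)^2+\frac12\sum_{i\ge2}v_i^2+\frac{y^2}2. \tag{12}
$$
So $H+\ell^2$ has its unique global minimum, equal to $0$, at $X=0$. By (9), its Hessian there has determinant $|\det V''(0)|$. It grows at least linearly, so Laplace's method gives
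$$
I_0:=\mathbb E\,e^{-\ell^2/h}=\frac{1+O(h)}{Z\,|\det V''(0)|^{1/2}},\qquad\mathbb E\big[|X|^4e^{-\ell^2/h}\big]=O(h^2)I_0. \tag{13}
$$

*The variance.* By (12), $\ell\neq0$ wherever $H<0$. A minimizer of $H$ on $\{\ell\ge0\}$ has $H\le V(\widehat m)<0$, so it is an interior point and a local minimum of $H$. It must therefore be $(\widehat m,0,0)$. Hence
$$
I_+:=\mathbb E\,\mathbf 1_{\ell>0}=\frac{e^{-V(\widehat m)/h}(1+O(h))}{Z\,(\det V''(\widehat m))^{1/2}}.
$$
Both $I_+$ and $I_0/I_+$ are exponentially small, because $V(\underline m)<V(\widehat m)<0$. Since $|\phi-\mathbf 1_{\ell>0}|\le e^{-\ell^2/2h}$,
$$
\sqrt{\operatorname{Var}\phi}=\sqrt{I_+(1-I_+)}+O(\sqrt{I_0}).
$$
It follows that
$$
\frac\mu{2\pi}\,\frac{I_0}{\operatorname{Var}\phi}=\Lambda(1+O(h)). \tag{14}
$$

*Proof of (11).* Direct differentiation gives $L^*\phi=(2\pi h)^{-1/2}\rho\,e^{-\ell^2/2h}$, where
$$
\rho=-T\ell+\gamma bv_1+\gamma b^2\ell=a(v_1-v\cdot\nabla\sigma)+b(\partial_1V+\eta\sigma)+\nu b\,yv_1.
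$$
Near $x=0$, the first term on the right vanishes and the second is $O(|x|^2)$. Since $V''$ is bounded, $|\rho|\le C|X|^2$ everywhere. So $\psi\in D(L^*)$, and (13) and (14) give $\|L^*\psi\|^2=O(h\Lambda)$.

Let $F\subset\mathbb R^d$ be a small closed ball about $0$. Then
$$
\|Q_1L^*\psi\|\le\|Q_1\mathbf 1_F\|\,\|L^*\psi\|+\|\mathbf 1_{F^c}L^*\psi\|.
$$
Both terms are $O(e^{-c/h}\sqrt\Lambda)$. For the first, use Lemma 6. For the second, note that $H+\ell^2$ has a positive lower bound for $x\notin F$.

*Proof of (10).* We have $\gamma h|\nabla_v\phi|^2=\frac\mu{2\pi}e^{-\ell^2/h}$, so (1) and (14) give the first estimate. The function $\Pi\psi$ depends on $x$ only. The Gaussian Poincaré inequality and the definition of $G$ therefore give
$$
\|(1-Q)\psi\|^2=\|(1-\Pi)\psi\|^2+\|(\Pi-Q)\psi\|^2\le h\|\nabla_v\psi\|^2+c_W^{-1}h\|\nabla_x\psi\|^2.
$$
This is $O(\Lambda)$ by (14), because $\nabla\ell$ is bounded. ∎

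## 6. Proof of Theorem 2

Here $g\asymp h^2$, so Theorem 1(ii) applies with $n_0=2$. Since $L1=L^*1=0$, the space $1^\perp$ reduces $L$. The restriction of $L$ to it has exactly one eigenvalue $\lambda$ with $\operatorname{Re}\lambda\le c_0r$, and $\lambda$ is exponentially small. It is real because $L$ has real coefficients, and nonnegative by (1).

Let $u\perp1$ be a real unit eigenfunction for $\lambda$. Inequality (6) gives
$$
\|(1-Q_1)u\|^2+h\,\|(1-Q)u\|^2\le C\lambda. \tag{15}
$$

Write $G=\operatorname{span}(1,\xi)$, where $\xi\perp1$ is a real unit vector. Choose the signs of $\xi$ and $u$ so that $\langle\psi,\xi\rangle\ge0$ and $\langle u,\xi\rangle\ge0$. For $w=u$ or $w=\psi$,
$$
\|w-\xi\|^2=2-2\langle w,\xi\rangle\le2-2\langle w,\xi\rangle^2=2\|(1-Q)w\|^2.
$$
Let $\tau=\sqrt\lambda+\sqrt\Lambda$, which is exponentially small. From (10) and (15),
$$
\|u-\psi\|\le C\tau/\sqrt h,\qquad\|(1-Q_1)(u-\psi)\|\le C\tau. \tag{16}
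$$
In particular, $\langle u,\psi\rangle=1+O(h)$.

Now pair $Lu=\lambda u$ with $\psi$:
$$
\lambda\langle u,\psi\rangle=\langle\psi,L^*\psi\rangle+\langle u-\psi,L^*\psi\rangle.
$$
Split the last term using $1-Q_1$ and $Q_1$. By (11) and (16),
$$
|\langle u-\psi,L^*\psi\rangle|\le C\tau\sqrt{h\Lambda}+C\frac{\tau}{\sqrt h}\,e^{-c/h}\sqrt\Lambda\le C\sqrt h\,(\lambda+\Lambda).
$$
With (10), this gives $\lambda(1+O(\sqrt h))=\Lambda(1+O(\sqrt h))$, which proves Theorem 2. ∎

## 7. Complement: proof of Theorem 3

We add the time-reversal symmetry, used for Kramers–Fokker–Planck operators in [HHS]. Let $Jw(x,v,y)=w(x,-v,-y)$ and $\widetilde\psi=J\psi$. The operator $J$ is unitary, commutes with $Q_1$, and satisfies $QJ=JQ=Q$ and $LJ=JL^*$. Hence $L\widetilde\psi$ obeys the bounds (11), and $\|(1-Q)\widetilde\psi\|=O(\sqrt\Lambda)$.

Choose $c_2$ small enough that $g\ge e^{-c_f/h}$ for small $h$. Then $\lambda$ and $u$ exist as in Section 6, and $\lambda\le2e^{-c_f/h}$ by Section 4. Decrease $c_2$ so that $\lambda/\varepsilon^2$, $\Lambda/\varepsilon^2$ and $e^{-c/h}/\varepsilon$, with $c$ from (11), are all exponentially small. Every constant below is uniform in $\nu$.

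Write $[w]^2=\|Sw\|^2+\|(1-\Pi)w\|^2$. The definition of $M$ and (8) give
$$
\|(M-1)w\|+\|(1-Q_1)w\|+\varepsilon\|w\|\le C[w]\qquad(w\in G^\perp).
$$
Together with (11), this yields
$$
|\langle w,L^*\psi\rangle|+|\langle L\widetilde\psi,Mw\rangle|\le C\sqrt{h\Lambda}\,[w]\qquad(w\in G^\perp). \tag{17}
$$

By Theorem 1(i), $Qu\ne0$. Both $Qu$ and $Q\psi$ are nonzero multiples of $\xi$, so we may rescale $u$ to have $Qu=Q\psi$. Then $w=u-\widetilde\psi$ lies in $D(L)\cap G^\perp$ and satisfies $Lw=\lambda w+\lambda\widetilde\psi-L\widetilde\psi$. Since $Mw\in G^\perp$, inequalities (7) and (17) give
$$
[w]^2\le C\Big(\frac\lambda{\varepsilon^2}[w]^2+\frac\lambda\varepsilon\sqrt\Lambda\,[w]+\sqrt{h\Lambda}\,[w]\Big).
$$
Hence $[w]=O(\sqrt{h\Lambda})$. Both $\|w\|$ and $\|\widetilde\psi-\psi\|$ are then exponentially small, so $\langle u,\psi\rangle=1+O(h)$. Using (17) again,
$$
\lambda(1+O(h))=\langle u,L^*\psi\rangle=\langle\widetilde\psi,L^*\psi\rangle+O(h\Lambda).
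$$

By (10), it remains to show that $\langle\psi-\widetilde\psi,L^*\psi\rangle=O(h\Lambda)$. Put $\ell_t=a\sigma+tbv_1$. Integrating the $t$-derivative of $\Phi(\ell_t/\sqrt h)$ gives
$$
\langle\phi-J\phi,L^*\phi\rangle=\frac b{2\pi h}\int_{-1}^1\mathbb E\big[v_1\rho\,e^{-(\ell^2+\ell_t^2)/2h}\big]\,dt.
$$
In (12), replacing $b$ by $tb$ with $a$ fixed can only increase $\kappa$. Thus $H+\ell_t^2\ge0$. The phase $H+\frac12(\ell^2+\ell_t^2)$ therefore vanishes at $0$ and is at least $\frac12(H+\ell^2)$, so Laplace's method applies uniformly in $t$.

The amplitude $v_1\rho$ is affine in $\nu$ and is $O(|X|^3)$. The first two terms of Laplace's expansion involve only its derivatives of order at most two at $0$, so they vanish. The expectation is therefore $O(h^2)I_0$. Dividing by $\operatorname{Var}\phi$ and using (14) gives $\langle\psi-\widetilde\psi,L^*\psi\rangle=O(h\Lambda)$. ∎
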